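\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Td}{T_{\mathrm{det}}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the tail bounds for detection times\\ in mobile hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiwi, Linker and Mitsche determined the order of the tail exponent of the detection time in the mobile hyperbolic graph, in five parameter regimes. We give a short, self-contained proof of their theorem. The initial angles from which a given trajectory detects the target form an arc. Its mean length is controlled by the stationary radial motion alone, and can be estimated by first and second moments. The result is a single formula that holds at all times and contains the five regimes.
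\end{abstract}

\section{Introduction}

\subsection*{The model}

The following dynamic version of the random hyperbolic graph of Krioukov et al.~\cite{KPKVB} was introduced in~\cite{KLM}. Fix $\alpha>\frac12$ and $\beta,\nu>0$. Let $R=2\log(n/\nu)$, with $n$ large enough that $R\ge1$. Particles start at the points of a Poisson process on the hyperbolic disk of radius $R$, whose intensity in polar coordinates is $n\,p(r)\,dr\,d\theta/2\pi$, where
\[
p(r)=\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1},\qquad 0\le r\le R .
\]
They move independently, with reflection at $r=R$, according to the generator
\[
\frac12\,\partial_r^2+\frac\alpha2\coth(\alpha r)\,\partial_r+\frac1{2\sinh^2(\beta r)}\,\partial_\theta^2 .
\]
The \emph{detection time} $\Td$ is the first time at which some particle is within hyperbolic distance $R$ of the fixed target $Q=(R,0)$.

Equivalently, there is a Poisson$(n)$ number of independent copies of the process
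\begin{equation}\label{eq:sde}
dr_s=dB_s+\frac\alpha2\coth(\alpha r_s)\,ds-d\ell_s,\qquad
\theta_s=\theta_0+W(I_s),\qquad
I_s=\int_0^s\frac{dv}{\sinh^2(\beta r_v)} .
\end{equation}
Here $r_0$ has density $p$, the angle $\theta_0$ is uniform modulo $2\pi$, the processes $B$ and $W$ are standard Brownian motions, and these four objects are independent. The reflection term $\ell$ is continuous and nondecreasing, and grows only when $r_s=R$. The radial generator can be written as $Lg=(pg')'/(2p)$, and every $r_s$ has density $p$. The radius never reaches $0$, since its scale function $\log\tanh(\alpha r/2)$ tends to $-\infty$ there.

\subsection*{The known result}

The best previous result is the main theorem of Kiwi, Linker and Mitsche.

\begin{theorem}[{\cite[Theorem 1]{KLM}}]\label{thm:KLM}
Let $\alpha\in(\frac12,1]$, $\beta>0$ and $t=t(n)$. Then $\PP(\Td\ge t)=\exp(-\Theta(\lambda))$ in each of the following cases.
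\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
 & parameters & range of $t$ & $\lambda$\\ \hline
\textup{(i)} & $\beta\le\frac12$ & $\Omega((e^{\beta R}/n)^2)\cap O(1)$ & $ne^{-\beta R}\sqrt t$\\
\textup{(ii.a)} & $\beta\le\frac12$, $\alpha<2\beta$ & $\Omega(1)\cap O(e^{\alpha R})$ & $ne^{-\beta R}\,t^{\beta/\alpha}$\\
\textup{(ii.b)} & $\beta\le\frac12$, $\alpha=2\beta$ & $\Omega(1)\cap O(e^{\alpha R}/R)$ & $ne^{-\beta R}\sqrt{t\log(2+t)}$\\
\textup{(ii.c)} & $\beta\le\frac12$, $\alpha>2\beta$ & $\Omega(1)\cap O(e^{2\beta R})$ & $ne^{-\beta R}\sqrt t$\\
\textup{(iii)} & $\beta>\frac12$ & $\Omega(1)\cap O(e^{\alpha R})$ & $t^{1/(2\alpha)}$
\end{tabular}
\end{center}
\end{theorem}

In (ii.b), \cite{KLM} writes $\log t$. The factor $\log(2+t)$ has the same order for $t\ge1+\varepsilon$, and also makes sense for smaller $t$.

The proof in~\cite{KLM} estimates the detection probability from each starting point and then integrates. It uses hitting-time formulas for the radius, a coupling with a biased random walk, exit times from boxes, an excursion decomposition, Dufresne's identity for exponential functionals of Brownian motion, and tail bounds for sums of Pareto variables. Small and large times are treated separately. I know of no other proof. The later papers~\cite{GG,SDH} concern other mobile graph models.

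\subsection*{What is new}

We give a much shorter proof of Theorem~\ref{thm:KLM} that uses none of those tools and no lemma of~\cite{KLM}. Apart from basic properties of Poisson processes and Brownian motion, it needs only It\^o's formula and the Cauchy--Schwarz and Paley--Zygmund inequalities. It also removes the restrictions on $t$ and the condition $\alpha\le1$.

We write $\lesssim$, $\gtrsim$ and $\asymp$ for comparisons up to positive constants that depend only on $\alpha$ and $\beta$, and $\wedge$, $\vee$ for minimum and maximum. For $t>0$ put
\[
u=1\vee t,\qquad \gamma=\frac\beta\alpha,\qquad
\Lambda=\begin{cases}u^{2\gamma-1}&\text{if }\alpha<2\beta,\\ 1+\log u&\text{if }\alpha=2\beta,\\ 1&\text{if }\alpha>2\beta.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\alpha>\frac12$ and $\beta>0$. Uniformly in $R\ge1$ and $t>0$,
\[
-\log\PP(\Td\ge t)\asymp n\,\bigl(1\wedge(a+b)\bigr),\qquad\text{where}\quad
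a=e^{-R/2}u^{1/(2\alpha)},\quad b=e^{-\beta R}\sqrt{t\Lambda}.
\]
\end{theorem}

The three forms of $\Lambda$ need no separate treatment, because in every case
\begin{equation}\label{eq:Lambda}
\Lambda\asymp1+\int_1^u x^{2\gamma-2}\,dx\qquad\text{and}\qquad\Lambda\ge u^{2\gamma-1}.
\end{equation}

The main simplification is to average over the initial angle first (Section~\ref{sec:angle}). What remains concerns a stationary one-dimensional diffusion, and two elementary facts about it suffice (Section~\ref{sec:radius}). We never fix a starting point. Accordingly, we do not reprove the separate result \cite[Theorem 4]{KLM}, which describes where the detecting particles start.

The individual ingredients are classical. The averaging is a rotational version of the Wiener sausage formula for Euclidean detection; see \cite[Lemma 3.1]{PSSS}. Poisson thinning, the time change in~\eqref{eq:sde} and the relevant radius $R-\alpha^{-1}\log t$ all appear in~\cite{KLM}. The estimate~\eqref{eq:phi} is standard~\cite{GPP}. The proof of Lemma~\ref{lem:occ} combines the Poisson-equation method for additive functionals (see~\cite{Bh,KV}) with a Hardy inequality of the kind used by McKean~\cite{McK}. We prove each of these estimates below.

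\section{Removing the angle}\label{sec:angle}

Let $h(t)$ be the probability that the single particle~\eqref{eq:sde} comes within distance $R$ of $Q$ during $[0,t]$. By thinning, the number of particles that do so is Poisson with mean $nh(t)$. Hence $\PP(\Td\ge t)=\lim_{s\uparrow t}e^{-nh(s)}$. Since $a+b$ is continuous in $t$, Theorem~\ref{thm:main} will follow from
\begin{equation}\label{eq:goal}
h(t)\asymp1\wedge(a+b).
\end{equation}

\begin{lemma}\label{lem:arc}
We have $h(t)\asymp\E[1\wedge(U+V)]$, where
\[
U=\max_{s\le t}e^{-r_s/2},\qquad V=\Bigl(\int_0^te^{-2\beta r_s}\,ds\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the hyperbolic law of cosines, a point $(r,\theta)$ with $0<r\le R$ and $|\theta|\le\pi$ is within distance $R$ of $Q$ exactly when $\cosh r\cosh R-\sinh r\sinh R\cos\theta\le\cosh R$. This says that $|\theta|\le\phi(r)$, where $\phi(r)=\arccos(\coth R\,\tanh(r/2))$. The function $\phi$ is continuous, and since $R\ge1$,
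\begin{equation}\label{eq:phi}
\phi(r)^2\asymp1-\cos\phi(r)=\frac{\sinh(R-r/2)}{\sinh R\,\cosh(r/2)}\asymp e^{-r}.
\end{equation}
The particle therefore detects $Q$ during $[0,t]$ exactly when $-\theta_0$ lies, modulo $2\pi$, in
\[
S=\bigcup_{0\le s\le t}\bigl[W(I_s)-\phi(r_s),\;W(I_s)+\phi(r_s)\bigr].
\]
The set $S$ is a continuous image of $[0,t]\times[-1,1]$, so it is an interval. As $\theta_0$ is uniform and independent of $S$,
\[
h(t)=\E\bigl[1\wedge(|S|/2\pi)\bigr].
\]
(Using the open ball around $Q$ would only remove the endpoints of $S$.)

Let $D$ be the maximum minus the minimum of $W$ on $[0,I_t]$, and let $w=2\max_{s\le t}\phi(r_s)$. Then $w\vee D\le|S|\le w+D$, so $|S|\asymp U+D$ by~\eqref{eq:phi}. By Brownian scaling, $D=Z\sqrt{I_t}$, where $Z$ is independent of the radial path and is distributed as the range of a Brownian motion on $[0,1]$. In particular $0<\E[1\wedge Z]\le\E Z<\infty$. Taking expectations in
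\[
(1\wedge Z)\bigl(1\wedge(U+\sqrt{I_t})\bigr)\le1\wedge(U+D)\le(1+Z)\bigl(1\wedge(U+\sqrt{I_t})\bigr)
\]
gives $h(t)\asymp\E[1\wedge(U+\sqrt{I_t})]$.

Finally, if $r_s\ge1$ for all $s\le t$, then $\sqrt{I_t}\asymp V$. Otherwise $U\ge e^{-1/2}$. In both cases $1\wedge(U+\sqrt{I_t})\asymp1\wedge(U+V)$.
\end{proof}

\section{Two facts about the radius}\label{sec:radius}

Put $X_s=e^{\alpha(R-r_s)}\ge1$ and $M=\max_{s\le t}X_s$, so that
\begin{equation}\label{eq:UV}
U=e^{-R/2}M^{1/(2\alpha)},\qquad V^2=e^{-2\beta R}\int_0^tX_s^{2\gamma}\,ds .
\end{equation}
On $[0,R]$ the distribution function of $r_s$ is
\[
F(y)=\frac{\cosh(\alpha y)-1}{\cosh(\alpha R)-1}=e^{-\alpha(R-y)}\Bigl(\frac{1-e^{-\alpha y}}{1-e^{-\alpha R}}\Bigr)^2 .
\]
Thus, with $t_*=e^{\alpha(R-1)}\ge1$,
\begin{equation}\label{eq:tail}
\PP(X_s\ge x)\le\frac1x\quad(x>0),\qquad\qquad
\PP(X_s\ge x)\gtrsim\frac1x\quad(1\le x\le t_*).
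\end{equation}
The first fact says that $X$ rarely goes far above the level $u$ before time $t$.

\begin{lemma}\label{lem:max}
For all $x>0$ we have $\PP(M\ge x)\lesssim u/x$.
\end{lemma}

\begin{proof}
Let $y=R-\alpha^{-1}\log x$ and $\tau=\inf\{s:r_s\le y\}$, so that $\{M\ge x\}=\{\tau\le t\}$. We may assume $y>0$. By the strong Markov property of $B$, given $\tau\le t$, the event $\{\max_{0\le s\le1}|B_{\tau+s}-B_\tau|\le1\}$ has probability $c_0$, a positive absolute constant.

On this event $r_s\le y+K$ for all $s\in[\tau,\tau+1]$, where $K=3+\frac\alpha2\coth\alpha$. Indeed, if $r_s>y+1$, integrate~\eqref{eq:sde} from the last time before $s$ at which the radius was $y+1$. The Brownian term contributes at most $2$, the drift at most $\frac\alpha2\coth\alpha$, and the reflection at most $0$.

So on this event $X$ stays at or above $e^{-\alpha K}x$ for one unit of time. By~\eqref{eq:tail},
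\[
c_0\,\PP(M\ge x)\le\E\int_0^{t+1}\mathbf 1\{X_s\ge e^{-\alpha K}x\}\,ds\le\frac{(t+1)e^{\alpha K}}{x}.\qedhere
\]
\end{proof}

The second fact says that time integrals truncated at the level $u$ reach half of their mean with probability bounded below.

\begin{lemma}\label{lem:occ}
Let $t\le t_*$. Let $f:[1,\infty)\to[0,1]$ be continuous, with $f=1$ on $[u,\infty)$, and put $J=\int_0^tf(X_s)\,ds$. Then $\E J>0$ and $\PP(J\ge\frac12\E J)\gtrsim1$, uniformly in $f$.
\end{lemma}

\begin{proof}
If $t\le1$, then $f\equiv1$ and $J=t$. So let $t>1$. By~\eqref{eq:tail}, $\E J\ge t\,\PP(X_0\ge t)\gtrsim1$. It suffices to show that
\begin{equation}\label{eq:var}
\Var J\lesssim\E J ,
\end{equation}
for then the Paley--Zygmund inequality gives $\PP(J\ge\frac12\E J)\ge(\E J)^2/(4\,\E[J^2])\gtrsim1$.

Write $\|\cdot\|$ for the norm of $L^2([0,R],p(y)\,dy)$, and let $k(y)=f(e^{\alpha(R-y)})-\E f(X_0)$. Then $|k|\le1$ and $\int_0^Rkp=0$. Also $t\|k\|^2\le t\,\E[f(X_0)^2]\le\E J$. Define $g\in C^2((0,R])$ by
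\[
g(R)=0,\qquad p(y)g'(y)=2\int_0^yk(z)p(z)\,dz .
\]
Then $Lg=k$ and $g'(R)=0$. Since $F(y)/p(y)=\alpha^{-1}\tanh(\alpha y/2)\le1/\alpha$, both $g'$ and $g$ are bounded. Two integrations by parts, in which the boundary terms vanish because $F(0)=p(0)=g(R)=0$, give
\[
\|g\|^2=-2\int_0^Rgg'F\le\frac2\alpha\|g\|\,\|g'\|,\qquad
\|g'\|^2=-2\int_0^Rgkp\le2\|g\|\,\|k\| .
\]
Hence $\|g\|\lesssim\|g'\|\lesssim\|k\|$. In It\^o's formula for $g(r_t)$ the reflection term vanishes, as $g'(R)=0$, so
\[
J-\E J=\int_0^tk(r_s)\,ds=g(r_t)-g(r_0)-\int_0^tg'(r_s)\,dB_s .
\]
By stationarity and the It\^o isometry,
\[
\sqrt{\Var J}\le2\|g\|+\sqrt t\,\|g'\|\lesssim\sqrt t\,\|k\|\le\sqrt{\E J},
\]
which proves~\eqref{eq:var}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We prove~\eqref{eq:goal} for $t\le t_*$. This is enough: for $t\ge t_*$ we have $a\ge e^{-1/2}$, and the case $t=t_*$ then gives $1\ge h(t)\ge h(t_*)\gtrsim1$. So from now on $u\le t_*$, and in particular $a\le1$.

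\paragraph{Lower bound.}
We apply Lemma~\ref{lem:occ} twice. First take $f(x)=0\vee\bigl(1\wedge(2x/u-1)\bigr)$. Then $J>0$ forces $M>u/2$, and hence $U\ge a/2$ by~\eqref{eq:UV}. Thus $\PP(U\ge a/2)\gtrsim1$.

Next take $f(x)=(1\wedge(x/u))^{2\gamma}$. Then $V^2\ge e^{-2\beta R}u^{2\gamma}J$ by~\eqref{eq:UV}. By~\eqref{eq:tail} and~\eqref{eq:Lambda},
\[
u^{2\gamma}\,\E J=t\,\E\bigl[(X_0\wedge u)^{2\gamma}\bigr]
=t\Bigl(1+2\gamma\int_1^ux^{2\gamma-1}\,\PP(X_0\ge x)\,dx\Bigr)\gtrsim t\Lambda .
\]
Thus $\PP(V\ge cb)\gtrsim1$ for some $c=c(\alpha,\beta)>0$. Lemma~\ref{lem:arc} now gives
\[
h(t)\gtrsim(1\wedge a)\vee(1\wedge b)\asymp1\wedge(a+b).
\]

\paragraph{Upper bound.}
By Lemma~\ref{lem:arc} it suffices to show that $\E U+\E V\lesssim a+b$. Let $Y=1\vee(M/u)$. Lemma~\ref{lem:max} gives $\PP(Y>x)\lesssim1/x$, so $\E[Y^q]\lesssim1$ for each fixed $q\in(0,1)$. Since $U\le aY^{1/(2\alpha)}$ and $\alpha>\frac12$, we get $\E U\lesssim a$.

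To bound $\E V$, suppose first that $\beta<\alpha$, that is, $\gamma<1$. For $s\le t$ we have $X_s\le Y\,(X_s\wedge u)$, and therefore
\[
V\le e^{-\beta R}\,Y^{\gamma/2}\Bigl(\int_0^tX_s^\gamma(X_s\wedge u)^\gamma\,ds\Bigr)^{1/2}.
\]
By Cauchy--Schwarz and stationarity,
\[
(\E V)^2\le e^{-2\beta R}\;\E[Y^\gamma]\;t\,\E\bigl[X_0^\gamma(X_0\wedge u)^\gamma\bigr].
\]
Integrating the upper bound in~\eqref{eq:tail} and using~\eqref{eq:Lambda}, we find
\[
\E\bigl[X_0^\gamma(X_0\wedge u)^\gamma\bigr]
\le1+2\gamma\int_1^ux^{2\gamma-2}\,dx+\gamma u^\gamma\int_u^\infty x^{\gamma-2}\,dx
\lesssim\Lambda+u^{2\gamma-1}\lesssim\Lambda .
\]
Hence $\E V\lesssim b$.

If $\beta\ge\alpha$, fix $\beta'$ with $\frac12(1\vee\alpha)<\beta'<\alpha$. Replacing $\beta$ by $\beta'$ leaves the radial process unchanged and increases $V$. As $\alpha<2\beta'$, the bound just proved gives
\[
\E V\lesssim e^{-\beta'R}\sqrt{t\,u^{2\beta'/\alpha-1}}\le a^{2\beta'}\le a .
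\]
This proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:KLM}}

It remains to identify the dominant term in Theorem~\ref{thm:main}. In this section the constants may also depend on $\nu$ and on the constants in the assumed range of $t$. Recall that $ne^{-R/2}=\nu$.

In case (i) we have $u\asymp\Lambda\asymp1$, so $a\asymp1/n$ and $b\asymp e^{-\beta R}\sqrt t$. The assumptions on $t$ give $a\lesssim b\lesssim1$. The exponent therefore has order $nb\asymp ne^{-\beta R}\sqrt t$.

In all the other cases $u\asymp t\lesssim e^{\alpha R}$, so $a\lesssim1$. By~\eqref{eq:Lambda} we have $b\gtrsim e^{-\beta R}u^\gamma=a^{2\beta}$, and $b\asymp a^{2\beta}$ when $\alpha<2\beta$.

In cases (ii.a), (ii.b) and (ii.c) we have $2\beta\le1$, so $a\lesssim a^{2\beta}\lesssim b$. In these cases $b$ has order
\[
e^{-\beta R}\,t^{\beta/\alpha},\qquad e^{-\beta R}\sqrt{t\log(2+t)},\qquad e^{-\beta R}\sqrt t,
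\]
respectively. In each case the upper bound on $t$ gives $b\lesssim1$. So the exponent has order $nb$, as claimed.

In case (iii) we have $2\beta>1\ge\alpha$, so $b\asymp a^{2\beta}\lesssim a\lesssim1$. The exponent has order $na\asymp t^{1/(2\alpha)}$.\qed

\end{document}
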